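\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\def\Om{\Omega}
\def\pp{\partial}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[One-component regularity up to the boundary]
{Regularity up to the no-slip boundary for the $3D$ Navier--Stokes equations in terms of one velocity component or one gradient entry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the three-dimensional Navier--Stokes equations in an arbitrary smooth bounded domain with the no-slip boundary condition. We prove that a Leray--Hopf solution with $H^1$ initial datum is regular up to the wall if its component in one fixed direction belongs to $L^s_tL^q_x$ with $2/s+3/q<1$. This is the whole Prodi--Serrin range except for the limiting line. The same conclusion holds if only the positive part, or only the negative part, of one entry of the velocity gradient belongs to $L^\beta_tL^\alpha_x$ with $1/\alpha+1/\beta<1/2$. The main step is an estimate for the work of the pressure generated by friction at the wall.
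\end{abstract}

\maketitle

AMS Subject Classifications: 35Q30, 35B65, 76D03

Key words: Navier--Stokes equations, no-slip boundary condition, boundary regularity, one-component regularity criterion.

\section{Introduction} \label{S-1}

Let $\Om\subset\R^3$ be a bounded domain with $C^\infty$ boundary and outer unit normal $n$. A viscous incompressible fluid that fills $\Om$ and adheres to its walls obeys the Navier--Stokes equations (NSE)
\begin{align}
&\pp_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0 &&\text{in }\Om, \label{EQ-1}\\
&u=0 &&\text{on }\pp\Om, \label{EQ-2}\\
&u(x,0)=u_0(x) &&\text{in }\Om. \label{EQ-3}
\end{align}
Here $u=(u_1,u_2,u_3)$ is the velocity and $p$ is the pressure, normalized to have mean zero. Rescaling $t$, $u$ and $p$, we take the viscosity to be $\nu=1$.

The classical theory that began with Prodi \cite{Pr59} and Serrin \cite{Se62} shows that a weak solution is regular if
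\begin{equation}
u\in L^s(0,T;L^q),\qquad \frac2s+\frac3q\le1,\qquad q>3; \label{SP}
\end{equation}
see \cite{So01} for domains, and \cite{ESS03} for $q=3$ in the whole space. It has long been asked whether one scalar quantity can replace the vector $u$ in \eqref{SP}.

Away from walls much is known. Criteria on one velocity component were obtained, in restricted ranges of exponents, in \cite{NNP02}, \cite{KZ06}, \cite{CT08}, \cite{ZP10}, and in critical Sobolev spaces in \cite{CZ16}, \cite{HLLZ19}. Chae and Wolf \cite{CW21} reached the range $2/s+3/q<1$, both in $\R^3$ and at interior points of a domain. Wang, Wu and Zhang \cite{WWZ} reached the line $2/s+3/q=1$ with the Lorentz space $L^{s,1}$ in time; see also \cite{KN23}. Cao and Titi \cite{CT11} showed that, in $\R^3$ or in a periodic box, it is enough to have one entry $\pp_ku_j$ of the gradient in $L^\beta(0,T;L^\alpha)$, where
\begin{equation}
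\frac3\alpha+\frac2\beta\le\frac{\alpha+3}{2\alpha},\ \ \alpha>3\ \ (k\ne j),\qquad\quad
\frac3\alpha+\frac2\beta\le\frac{3(\alpha+2)}{4\alpha},\ \ \alpha>2\ \ (k=j). \label{CT}
\end{equation}
For other results of this type in $\R^3$, see \cite{ZP09}, \cite{FQ13}.

These arguments do not reach a no-slip wall. Estimates of horizontal derivatives or of the vorticity produce boundary terms without a sign. The argument of \cite{CW21} treats the pressure as a singular integral of $u\otimes u$ plus a harmonic function, which it estimates only away from the boundary. Criteria on two components are known under slip conditions \cite{BdV}, \cite{BY}. Moise \cite{Mo06} obtained regularity up to the boundary in an infinite channel and in a spherical domain when one component is sufficiently smooth. We know of no earlier criterion on one component, or on one gradient entry, for the problem \eqref{EQ-1}--\eqref{EQ-3} in a general domain.

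\vskip0.1in

We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$. Functions on $\Om$ are extended by zero to $\R^3$. The spaces $H$ and $V$ are the closures, in $L^2$ and in $H^1$, of the divergence-free fields in $C_0^\infty(\Om)$. A Leray--Hopf solution on $[0,T]$ is a field $u\in C_w([0,T];H)\cap L^2(0,T;V)$ that satisfies \eqref{EQ-1}--\eqref{EQ-3} weakly and obeys
\begin{equation}
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,dt'\le\|u_0\|_2^2,\qquad 0\le t\le T. \label{ENG}
\end{equation}
It is called strong if $u\in C([0,T];V)\cap L^2(0,T;H^2)$. For $0<\theta<1$ we use the Morrey norm
\[
[v]_\theta=\sup_{x\in\R^3,\ \rho>0}\rho^{\theta-3/2}\|v\|_{L^2(B(x,\rho))}.
\]
Slabs and time intervals are denoted by
\[
S(z,\rho)=\{x\in\Om:|x_3-z|<\rho\},\qquad I(t,\rho)=(t-\rho^2,t)\cap(0,\infty).
\]

\vskip0.1in

In this paper we prove that a Leray--Hopf solution with $u_0\in V$ is strong if, for one unit vector $e$,
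\begin{equation}
u\cdot e\in L^s(0,T;L^q(\Om)),\qquad \frac2s+\frac3q<1, \label{CON-1}
\end{equation}
or if, for one pair of unit vectors $e$ and $e'$,
\begin{equation}
\big(e'\cdot\nabla(u\cdot e)\big)^+\in L^\beta(0,T;L^\alpha(\Om)),\qquad \frac1\alpha+\frac1\beta<\frac12. \label{CON-2}
\end{equation}
No relation between these directions and the boundary is required. Condition \eqref{CON-1} differs from \eqref{SP} only by the limiting line. It implies that, at a first singular time $T^*$,
\[
\limsup_{t\uparrow T^*}\,(T^*-t)^{\sigma}\|u(t)\cdot e\|_\infty=\infty\qquad\text{for every $e$ and every }\sigma<\tfrac12 .
\]
Condition \eqref{CON-2} covers all nine entries $\pp_ku_j$ and involves only one sign of the entry. Its range strictly contains both ranges in \eqref{CT}.

We do not settle the limiting case $2/s+3/q=1$, which to our knowledge is open even in $\R^3$. Nor do we reach the scaling-invariant line $2/\beta+3/\alpha=2$ for one entry.

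Our starting point is taken from \cite{CW21}. If the energy balance is weighted with the one-dimensional backward heat kernel in $x_3$, every flux term contains the factor $u_3$. One then has to bound the flux \emph{linearly} in terms of the scaled energy $\rho^{-1}\int_{S(z,\rho)}|u|^2dx$, because the energy inequality only bounds this quantity by $C/\rho$. In a domain, the work of the pressure contains the additional term
\[
\int_{\pp\Om}\pp_nu\cdot\nabla h\,dS,
\]
where $h$ is the Neumann potential of $u_3$ times the derivative of the weight. This term couples a thin slab to the wall stress at all distances from it. We split the stress across a layer whose thickness depends on time and on the distance from the slab. One part is bounded linearly by the velocity. The other is bounded quadratically, by Hardy's inequality and a weighted estimate for the Stokes system. Each part is paired with a different norm of $\nabla h$, and both products are linear in the scaled energy. The use of Hardy's inequality in a wall layer goes back to Kato \cite{Ka84}. The interpolation of the wall stress is close in spirit to the estimate of Vasseur and Yang \cite{VY}, although we do not use their theorem.

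\vskip0.1in

We now list the known results that we need.

\emph{(a) Sobolev and Hardy inequalities.} Let $v\in H^1_0(\Om)$, $S=S(z,\rho)$, $2\le l\le6$ and $\sigma=\frac32-\frac3l$. With $d(x)=\dist(x,\pp\Om)$,
\begin{align}
\|v\|_{L^l(S)}&\le C\|v\|_{L^2(S)}^{1-\sigma}\big(\|\nabla v\|_{L^2(S)}+\rho^{-1}\|v\|_{L^2(S)}\big)^{\sigma}, \label{SI}\\
\|v/d\|_2&\le C\|\nabla v\|_2 . \label{HI}
\end{align}
The constant in \eqref{SI} is independent of $z$ and $\rho$, by reflection and scaling.

\emph{(b) The Neumann function} (see, e.g., \cite{Sol}). If $f$ has mean zero, the problem $\Delta h=f$, $\pp_nh|_{\pp\Om}=0$ is solved by $h=\int_\Om\mathcal N(\cdot,y)f(y)\,dy$. This integral operator is bounded from $L^2(\Om)$ to $H^2(\Om)$, and
\begin{equation}
|\nabla_x\mathcal N|\le C|x-y|^{-2},\qquad |\nabla_x^2\mathcal N|+|\nabla_x\nabla_y\mathcal N|\le C|x-y|^{-3}. \label{NF}
\end{equation}

\emph{(c) Weighted estimates for the Stokes operator} (Fr\"ohlich \cite{Fr07}). A weight $w$ on $\R^3$ is an $A_1$ weight with constant $\Lambda$ if $|B|^{-1}\int_Bw\le\Lambda\operatorname{ess\,inf}_Bw$ for all balls $B$. Let $L^l_w$ have the norm $\|v\|_{l,w}=(\int_\Om|v|^lw\,dx)^{1/l}$. Let $\mathbb P$ be the Leray projection and $\mathcal A=-\mathbb P\Delta$ the Stokes operator. For $1<l,m<\infty$, for $g\in L^l_w$, and for $v$ in the domain of $\mathcal A$,
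\begin{gather}
\|\mathbb Pg\|_{l,w}+t\|\nabla^2e^{-t\mathcal A}\mathbb Pg\|_{l,w}\le C\|g\|_{l,w},\qquad \|\nabla^2e^{-t\mathcal A}v\|_{l,w}\le C\|\nabla^2v\|_{l,w}, \label{ST-1}\\
\Big\|\nabla^2\int_0^te^{-(t-t')\mathcal A}\mathbb PF(t')\,dt'\Big\|_{L^m(0,T;L^l_w)}\le C\|F\|_{L^m(0,T;L^l_w)}. \label{ST-2}
\end{gather}
The constants depend on $w$ only through $\Lambda$. Indeed, the constant in the resolvent estimate of \cite{Fr07} is uniform over weights with bounded Muckenhoupt constant. This gives \eqref{ST-1}. It also gives \eqref{ST-2} with the same uniformity, since that estimate is derived in \cite{Fr07} by extrapolation and the theorem of Weis \cite{We01}.

\emph{(d) The Caffarelli--Kohn--Nirenberg criterion} (\cite{CKN}, \cite{LS99} in the interior, and Seregin, Shilkin and Solonnikov \cite{SSS} at a curved boundary). Let $(u,p)$ be a suitable weak solution of \eqref{EQ-1}--\eqref{EQ-2} in $\Om\times(0,T)$. This means that $u$ has finite energy, that $\pp_tu,\nabla^2u,\nabla p\in L^{3/2}(0,T;L^{9/8})$, and that the local energy inequality holds up to the boundary. If $x_0\in\overline\Om$ and
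\begin{equation}
\lim_{r\to0}\frac1r\int_{T-r^2}^T\int_{\Om\cap B(x_0,r)}|\nabla u|^2\,dx\,dt=0, \label{CKN}
\end{equation}
then $u$ is bounded in $(\Om\cap B(x_0,r))\times(T-r^2,T)$ for some $r>0$.

\section{The Main Result} \label{S-2}

We prove the two criteria together, by reducing them to a weaker condition in a Morrey space.

\begin{theorem} \label{T-MAIN}
Let $\Om\subset\R^3$ be a smooth bounded domain, $u_0\in V$ and $T>0$. Let $u$ be a Leray--Hopf solution of \eqref{EQ-1}--\eqref{EQ-3} on $[0,T]$. Suppose that $u$ satisfies \eqref{CON-1} with $1\le s,q\le\infty$, or \eqref{CON-2} with $1\le\alpha,\beta\le\infty$, or, for some unit vector $e$,
\begin{equation}
\int_0^T[u(t)\cdot e]_\theta^{\,s}\,dt<\infty,\qquad\text{where } 0<\theta<1,\quad 2<s<\infty,\quad \frac2s+\theta<1. \label{CON-3}
\end{equation}
Then $u$ is a strong solution on $[0,T]$, and it is smooth in $\overline\Om\times(0,T]$. No other Leray--Hopf solution on $[0,T]$ has the initial datum $u_0$.
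\end{theorem}

The proof uses four lemmas. The first is a one-sided form of the inequality along lines used in \cite{CT11}.

\begin{lemma} \label{L-LINE}
Let $v\in H^1_0(\Om)$, let $e'$ be a unit vector, and let $g=(e'\cdot\nabla v)^+$. If $2<\alpha<\infty$ and $\mu=3-2/\alpha$, then
\[
[v]_{2/\mu}^{\,\mu}\le C\|v\|_2^{\mu-1}\|g\|_\alpha .
\]
\end{lemma}

\begin{proof}
We may take $e'=e_1$. On almost every line parallel to $e_1$, the function $\varphi=|v|^{\mu-1}v$ is absolutely continuous and has compact support. Both $\varphi(x_1)=\int_{-\infty}^{x_1}\varphi'$ and $-\varphi(x_1)=\int_{x_1}^{\infty}\varphi'$ are at most $\int_\R(\varphi')^+$. Since $(\mu-1)\alpha/(\alpha-1)=2$, H\"older's inequality gives
\[
\int_{\R^2}\sup_{x_1}|v|^\mu\,dx_2dx_3\le\mu\int_\Om|v|^{\mu-1}g\,dx\le\mu\|v\|_2^{\mu-1}\|g\|_\alpha .
\]
Hence $\int_{B(x,\rho)}|v|^\mu\le2\mu\rho\|v\|_2^{\mu-1}\|g\|_\alpha$. As $\mu>2$, another application of H\"older's inequality finishes the proof.
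\end{proof}

The next lemma localizes \eqref{ST-2} in time.

\begin{lemma} \label{L-STOKES}
Let $(u,p)$ be a solution of
\[
\pp_tu-\Delta u+\nabla p=F,\qquad \nabla\cdot u=0,\qquad u|_{\pp\Om}=0,
\]
which is smooth in $\overline\Om\times[0,t_0)$. Let $w$ be an $A_1$ weight with constant $\Lambda$, and let $1<l,m<\infty$. Then, for every $\rho>0$,
\begin{multline}
\big\||\nabla^2u|+|\nabla p|\big\|_{L^m(I(t_0,\rho);L^l_w)}\\
\le C\rho^{2/m}\|\nabla^2u(0)\|_{l,w}+C\sum_{j\ge1}2^{-2j/m}\|F\|_{L^m(I(t_0,2^j\rho);L^l_w)}, \label{LOC}
\end{multline}
where $C$ depends only on $\Om$, $l$, $m$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $F_1$ be the restriction of $F$ to $I(t_0,2\rho)$. For $j\ge2$, let $F_j$ be its restriction to $I(t_0,2^j\rho)\setminus I(t_0,2^{j-1}\rho)$. Then
\[
u(t)=e^{-t\mathcal A}u(0)+\sum_{j\ge1}v_j(t),\qquad v_j(t)=\int_0^te^{-(t-t')\mathcal A}\mathbb PF_j(t')\,dt' .
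\]
The first term is estimated by \eqref{ST-1}, and $v_1$ by \eqref{ST-2}. Let $j\ge2$ and $t\in I(t_0,\rho)$. Then $t-t'\ge4^j\rho^2/8$ on the support of $F_j$. By \eqref{ST-1} and H\"older's inequality,
\[
\|\nabla^2v_j(t)\|_{l,w}\le C(2^j\rho)^{-2}\int\|F_j\|_{l,w}\,dt'\le C(2^j\rho)^{-2/m}\|F\|_{L^m(I(t_0,2^j\rho);L^l_w)} .
\]
Taking the $L^m(I(t_0,\rho))$ norm and summing gives the bound for $\nabla^2u$. The bound for the pressure follows from $\nabla p=(1-\mathbb P)(\Delta u+F)$.
\end{proof}

Fix $\delta_0>0$ so that $(x,y)\mapsto x-yn(x)$ is a diffeomorphism of $\pp\Om\times[0,\delta_0]$ onto a collar in $\overline\Om$. For $\Sigma\subset\pp\Om$ and $0<\delta\le\delta_0$, put
\[
\Sigma^\delta=\{x-yn(x):x\in\Sigma,\ 0<y<\delta\}.
\]

\begin{lemma} \label{L-WALL}
Let $\Gamma$ be a nonempty closed subset of $\pp\Om$, let $d_\Gamma(x)=\dist(x,\Gamma)$, and let $0<\gamma<1$.

{\rm(i)} The function $d_\Gamma^{-\gamma}$ is an $A_1$ weight. Its constant and its integral over $\Om$ are bounded in terms of $\Om$ and $\gamma$ only.

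{\rm(ii)} Let $u\in C^2(\overline\Om)$ vanish on $\pp\Om$, let $\Sigma\subset\Gamma$ be measurable, and let $0<\delta\le\delta_0$. For every $g\in L^\infty(\Sigma)$,
\begin{multline}
\int_\Sigma|\pp_nu|\,|g|\,dS\le C\delta^\gamma\|g\|_{L^\infty(\Sigma)}\int_\Om\frac{|\nabla^2u|}{d_\Gamma^{\gamma}}\,dx\\
+C\|g\|_{L^2(\Sigma)}\min\big\{\delta^{-3/2}\|u\|_{L^2(\Sigma^\delta)},\ \delta^{-1/2}\|\nabla u\|_{L^2(\Sigma^\delta)}\big\}, \label{WALL}
\end{multline}
where $C$ depends only on $\Om$.
\end{lemma}

\begin{proof}
(i) Let $B$ be a ball of radius $R$. Since $\pp\Om$ is smooth and compact, $|B\cap\{d<\sigma\}|\le C\sigma R^2$ for $0<\sigma\le R$. As $d_\Gamma\ge d$, it follows that $\int_Bd_\Gamma^{-\gamma}\le CR^{3-\gamma}$. This bounds the integral over $\Om$. If the center of $B$ lies within distance $2R$ of $\Gamma$, then $d_\Gamma^{-\gamma}\ge(3R)^{-\gamma}$ on $B$. Otherwise, $d_\Gamma$ varies by at most a factor $3$ on $B$. The $A_1$ inequality follows in both cases.

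(ii) For $x\in\Sigma$, set $U(y)=u(x-yn(x))$. Since $U(0)=0$, Taylor's formula gives $|U'(0)|\le|U(y)|/y+\int_0^y|U''|$. Averaging over $y\in(\delta/2,\delta)$, we get
\[
|\pp_nu(x)|\le\int_0^\delta|U''|\,dy+4\delta^{-3/2}\|U\|_{L^2(0,\delta)} .
\]
Also $\|U\|_{L^2(0,\delta)}\le\delta\|U'\|_{L^2(0,\delta)}$. Multiply by $|g|$ and integrate over $\Sigma$. In the first term use $d_\Gamma\le\delta$ on $\Sigma^\delta$, and in the second use the Cauchy--Schwarz inequality.
\end{proof}

The last lemma concerns the Neumann potential. The bound \eqref{N-4} uses the divergence structure of the source, while the other three use the Morrey norm of $u_3$.

\begin{lemma} \label{L-NEU}
Let $u\in C^\infty(\overline\Om)$ be divergence free and vanish on $\pp\Om$. Let $0<\theta<1$, $0<r\le1$ and $z\in\R$. Suppose that $\phi=\phi(x_3)$ is smooth, vanishes for $|x_3-z|\ge r$, and satisfies $|\phi|\le r^{-1}$ and $|\phi'|\le r^{-2}$. Put
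\[
f=u_3\phi'=\nabla\cdot(\phi u),\qquad a=r^{-2}[u_3]_\theta,\qquad \ell=1+\log(1/r),
\]
and let $h$ solve $\Delta h=f$, $\pp_nh|_{\pp\Om}=0$. Then
\begin{align}
\|\nabla h\|_\infty&\le C\ell\, a\,r^{1-\theta}, \label{N-1}\\
[f]_\theta+[\nabla^2h]_\theta&\le Ca, \label{N-2}\\
|\nabla^2h(x)|&\le Ca\,r^{1-\theta}|x_3-z|^{-1}\qquad\text{if }|x_3-z|\ge2r. \label{N-3}
\end{align}
If also $\|u\|^2_{L^2(S(z,r))}\le rM$, then
\begin{equation}
\|\nabla h\|_{L^2(\pp\Om\cap\{|x_3-z|\ge\rho\})}\le\frac{C\sqrt M}{r+\rho}\qquad\text{for all }\rho\ge0. \label{N-4}
\end{equation}
The constants depend only on $\Om$ and $\theta$.
\end{lemma}

\begin{proof}
Clearly $[f]_\theta\le a$. For $R\ge r$, the part of the support of $f$ in a ball of radius $R$ can be covered by $C(R/r)^2$ balls of radius $r$. Therefore
\begin{equation}
\int_{B(x,R)}|f|\le CaR^{3-\theta}\quad(R>0),\qquad \int_{B(x,R)}|f|\le CaR^2r^{1-\theta}\quad(R\ge r). \label{FB}
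\end{equation}
Below, $R$ runs over the powers of $2$ that are at most $2\diam\Om$.

By \eqref{NF}, $|\nabla h(x)|\le C\sum_RR^{-2}\int_{B(x,R)}|f|$. By \eqref{FB}, the terms with $R<r$ add up to at most $Car^{1-\theta}$. Each of the remaining $C\ell$ terms is at most $Car^{1-\theta}$. This proves \eqref{N-1}. In the same way, if $|x_3-z|\ge2r$, then
\[
|\nabla^2h(x)|\le C\sum_{R\ge|x_3-z|/2}R^{-3}aR^2r^{1-\theta},
\]
which gives \eqref{N-3}. For \eqref{N-2}, split $f$ into its parts inside and outside $B(x,2\rho)$. Apply the $L^2\to H^2$ bound to the first part and \eqref{NF} to the second:
\[
\|\nabla^2h\|_{L^2(\Om\cap B(x,\rho))}\le C\|f\|_{L^2(B(x,2\rho))}+C\rho^{3/2}\sum_{R\ge\rho}R^{-3}aR^{3-\theta}\le Ca\rho^{3/2-\theta}.
\]

It remains to prove \eqref{N-4}. Since $\nabla h=(1-\mathbb P)(\phi u)$, we have
\[
\|\nabla h\|_2\le\|\phi u\|_2\le r^{-1/2}\sqrt M,\qquad \|\nabla h\|_{H^1}\le C\|f\|_2\le Cr^{-3/2}\sqrt M .
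\]
The trace inequality $\|\nabla h\|^2_{L^2(\pp\Om)}\le C\|\nabla h\|_2\|\nabla h\|_{H^1}$ now gives \eqref{N-4} for $\rho\le2r$. Let $\rho>2r$ and $|x_3-z|\ge\rho$. Integrating by parts and using \eqref{NF},
\[
|\nabla h(x)|\le C\int_{S(z,r)}|x-y|^{-3}|\phi u|(y)\,dy .
\]
Here $|x_3-y_3|\ge\rho/2$. The integral of the kernel in $y$ over $S(z,r)$ is thus at most $Cr/\rho$. Its integral in $x$ over $\pp\Om\cap\{|x_3-z|\ge\rho\}$ is at most $C/\rho$. By Schur's test, the left-hand side of \eqref{N-4} is at most $Cr^{1/2}\rho^{-1}\|\phi u\|_2\le C\sqrt M/\rho$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{T-MAIN}.}
The inequalities in \eqref{CON-1} and \eqref{CON-2} are strict, and $\Om\times(0,T)$ has finite measure. We may therefore assume that all the exponents are finite. By H\"older's inequality, \eqref{CON-1} implies \eqref{CON-3} with $\theta=3/q$. By Lemma \ref{L-LINE} and \eqref{ENG}, condition \eqref{CON-2} implies \eqref{CON-3} with $\theta=2/\mu$ and $s=\mu\beta$, because
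\[
\frac2s+\theta=\frac{2+2/\beta}{3-2/\alpha}<1 .
\]
So we assume \eqref{CON-3}. After a rotation, $e=e_3$. We set
\[
\kappa=1-\theta-\frac2s\in(0,1).
\]

We use the standard local theory (see \cite{CF88}, \cite{So01}, \cite{Te84}). There is a strong solution on a maximal interval $[0,T^*)$. It is smooth in $\overline\Om\times(0,T^*)$, and every Leray--Hopf solution with the same datum agrees with it there. If $T^*<\infty$, then $\|\nabla u(t)\|_2\to\infty$ as $t\uparrow T^*$. It thus suffices to rule out $T^*\le T$.

Suppose that $T^*\le T$. We move the origin of time slightly forward and rename $T^*$ as $T$. Then $u$ is smooth in $\overline\Om\times[0,T)$, and it is enough to show that it is bounded there.

Fix $T'\in(0,T)$ and define
\begin{equation}
M=1+\sup_{z\in\R,\ \rho>0,\ 0<t\le T'}\ \frac1\rho\left(\int_{S(z,\rho)}|u(t)|^2\,dx+\int_{I(t,\rho)}\int_{S(z,\rho)}|\nabla u|^2\,dx\,dt'\right). \label{M}
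\end{equation}
This is finite, since $u$ is smooth up to time $T'$ and $|S(z,\rho)|\le C\rho$. Our first goal is a bound for $M$ that does not depend on $T'$. From now on, $C$ may depend on $\Om$, $T$, $\theta$, $s$, the initial value $u(0)$, and the integral in \eqref{CON-3}. It never depends on $T'$, or on the positions and sizes of the slabs and time intervals.

Put $F=-(u\cdot\nabla)u$. By \eqref{ENG} and Sobolev's inequality, $u$ belongs to $L^{10/3}(\Om\times(0,T))$ and to $L^6(0,T;L^{18/7})$. Hence $F\in L^{3/2}(0,T;L^{9/8})$. Lemma \ref{L-STOKES} with $w=1$ gives
\begin{equation}
\pp_tu,\ \nabla^2u,\ \nabla p\in L^{3/2}(0,T;L^{9/8}),\qquad p\in L^{3/2}(\Om\times(0,T)). \label{GLOB}
\end{equation}

\subsection{Weighted $\nabla^2u$ estimates}

Set
\[
\eps=\frac{\kappa}{24},\qquad \gamma=\frac1{1+\eps},\qquad \rho_*=2\diam\Om+2 .
\]
Let $0<t_0\le T'$ and $0<\rho\le\rho_*$. Suppose that $\Gamma=\{x\in\pp\Om:|x_3-z|\le\rho\}$ is nonempty. We claim that
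\begin{equation}
\int_{I(t_0,\rho)}\int_\Om\frac{|\nabla^2u|}{d_\Gamma^{\gamma}}\,dx\,dt\le C\rho^{1-\eps}M . \label{HESS}
\end{equation}

We first estimate $Fd_\Gamma^{-\gamma}$ in $L^1$. Let $R\ge\rho$ and $I=I(t_0,R)$. Apply \eqref{HI} to the product of $u$ with a cut-off function of $x_3$ at scale $R$. This gives
\[
\int_I\int_{S(z,2R)}\frac{|u|^2}{d^2}\le C\int_I\int_{S(z,4R)}\big(|\nabla u|^2+R^{-2}|u|^2\big)\le CRM .
\]
Since $d_\Gamma^{-\gamma}\le C/d$ in $\Om$, the integral of $|F|d_\Gamma^{-\gamma}$ over $S(z,2R)\times I$ is at most $CRM$.

Now let $R'=2^kR$ with $k\ge2$. On $S(z,R')\setminus S(z,R'/2)$ we have $d_\Gamma\ge R'/4$, so this set contributes at most
\[
C(R')^{-\gamma}(R^2R'M)^{1/2}(R'M)^{1/2}=C(R')^{1-\gamma}RM .
\]
The set is empty unless $R'\le2(\rho_*+\diam\Om)$. Summing over $k$, we obtain
\begin{equation}
\|Fd_\Gamma^{-\gamma}\|_{L^1(\Om\times I(t_0,R))}\le CRM\qquad(R\ge\rho). \label{F-1}
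\end{equation}

Next, $|F|d_\Gamma^{-\gamma}\le|\nabla u|\,(|u|/d)^\gamma|u|^{1-\gamma}$. By \eqref{ENG}, \eqref{HI} and H\"older's inequality,
\begin{equation}
\|Fd_\Gamma^{-\gamma}\|_{L^{l_1}(\Om\times(0,T))}\le C,\qquad \frac1{l_1}=\frac{1+\gamma}2+\frac{3(1-\gamma)}{10}=1-\frac{1-\gamma}5 . \label{F-2}
\end{equation}
Define $l$ by $1/l=1-\eps+\eps/l_1$. Then $1<l<l_1<\min\{5/4,1/\gamma\}$. Interpolation between \eqref{F-1} and \eqref{F-2} gives
\[
\|Fd_\Gamma^{-\gamma}\|_{L^{l}(\Om\times I(t_0,R))}\le C(RM)^{1-\eps}\qquad(R\ge\rho).
\]

As $\gamma l<1$, Lemma \ref{L-WALL}(i) shows that $w=d_\Gamma^{-\gamma l}$ is an $A_1$ weight, uniformly in $\Gamma$, and that $\|\nabla^2u(0)\|_{l,w}\le C$. Lemma \ref{L-STOKES} with $m=l$ then yields
\[
\|d_\Gamma^{-\gamma}\nabla^2u\|_{L^l(\Om\times I(t_0,\rho))}\le C\rho^{2/l}+C\sum_{j\ge1}2^{-2j/l}(2^j\rho M)^{1-\eps}\le C\rho^{1-\eps}M .
\]
We used $2/l>1$, $\rho\le\rho_*$ and $M\ge1$. H\"older's inequality gives \eqref{HESS}.

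\subsection{Flux estimates}

Let $0<t_0\le T'$, $0<r\le1$, $z\in\R$ and $J=I(t_0,r)$. Let $\phi(x_3,t)$ be a smooth function such that $\phi(\cdot,t)$ satisfies the assumptions of Lemma \ref{L-NEU} for every $t\in J$. We claim that
\begin{equation}
\int_J\left|\int_\Om(|u|^2+2p)\,u_3\,\pp_3\phi\,dx\right|dt\le Cr^{\kappa/10}M . \label{FLUX}
\end{equation}

We may assume that $S(z,r)$ is nonempty. Define $f$, $h$, $a=a(t)$ and $\ell$ as in Lemma \ref{L-NEU}. By \eqref{CON-3} and H\"older's inequality,
\begin{equation}
\|a\|_{L^k(J)}\le Cr^{-2+2/k-2/s}\qquad(1\le k\le2). \label{A}
\end{equation}

We begin by eliminating the pressure. Since $\pp_nh=0$ on $\pp\Om$, we have $\int_\Om pf=-\int_\Om\nabla p\cdot\nabla h$. We substitute $\nabla p$ from \eqref{EQ-1}. Because $u$ is divergence free and vanishes on $\pp\Om$,
\[
\int_\Om\pp_tu\cdot\nabla h=0,\qquad \int_\Om\nabla u:\nabla^2h=-\int_\Om u\cdot\nabla\Delta h=0 .
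\]
Integration by parts therefore gives
\begin{equation}
\int_\Om pf\,dx=-\int_\Om(u\otimes u):\nabla^2h\,dx-\int_{\pp\Om}\pp_nu\cdot\nabla h\,dS . \label{PRESS}
\end{equation}
Thus \eqref{FLUX} will follow from estimates of
\[
\mathcal I=\int_J\int_\Om|u|^2\big(|f|+|\nabla^2h|\big)\,dx\,dt,\qquad \mathcal B=\int_J\int_{\pp\Om}|\pp_nu|\,|\nabla h|\,dS\,dt .
\]

\medskip
\emph{The term $\mathcal I$.} Tile $\R^3$ by cubes $Q$ of side $\sigma\le r$. On each cube,
\[
\|u\|_{L^4(Q)}^2\le C\sigma^{-3/2}\big(\|u\|_{L^2(Q)}^2+\sigma^2\|\nabla u\|_{L^2(Q)}^2\big).
\]
By \eqref{N-2}, the norm of $|f|+|\nabla^2h|$ in $L^2(Q)$ is at most $Ca\sigma^{3/2-\theta}$. Summing over the cubes that meet $S(z,2r)$, we get
\[
\int_{S(z,2r)}|u|^2\big(|f|+|\nabla^2h|\big)\,dx\le Ca\sigma^{-\theta}\big(rM+\sigma^2\|\nabla u\|^2_{L^2(S(z,3r))}\big).
\]
At each time choose $\sigma=Y^{-1/2}$, where
\[
Y(t)=r^{-2}+(rM)^{-1}\|\nabla u(t)\|^2_{L^2(S(z,3r))} .
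\]
Then $\sigma\le r$, and $\int_JY\,dt\le4$. The right-hand side becomes at most $CrMaY^{\theta/2}$. By H\"older's inequality and \eqref{A}, its integral over $J$ is at most
\[
CrM\|a\|_{L^{2/(2-\theta)}(J)}\le Cr^\kappa M .
\]

Outside $S(z,2r)$ we have $f=0$. This region is the union of at most $C\ell$ sets of the form $S(z,2R)\setminus S(z,R)$, with $R=2^kr$ and $k\ge1$. By \eqref{N-3} and \eqref{M}, each of them contributes at most $Car^{1-\theta}M$ at each time. Using \eqref{A} with exponent $1$, we conclude that
\begin{equation}
\mathcal I\le C\ell\,r^\kappa M . \label{INT}
\end{equation}

\medskip
\emph{The term $\mathcal B$.} Put $K=2r^{-\kappa/6}$ and $\rho_j=2^jKr$. We divide $\pp\Om$ into the sets
\[
\Sigma_0=\pp\Om\cap\{|x_3-z|\le\rho_0\},\qquad \Sigma_j=\pp\Om\cap\{\rho_{j-1}<|x_3-z|\le\rho_j\}\quad(j\ge1).
\]
If $\Sigma_j$ is nonempty, then $\rho_j\le\rho_*$. So there are at most $C\ell$ nonempty sets. Fix one of them and write $\Sigma=\Sigma_j$, $\rho=\rho_j$ and $\Gamma=\pp\Om\cap\{|x_3-z|\le\rho\}$.

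By \eqref{N-1} and \eqref{N-4},
\[
\|\nabla h\|_{L^\infty(\Sigma)}\le b(t):=C\ell\,a(t)\,r^{1-\theta},\qquad \|\nabla h\|_{L^2(\Sigma)}\le CK\rho^{-1}\sqrt M .
\]
By \eqref{A} with exponent $1+\eps$,
\begin{equation}
\int_Jb^{1+\eps}\,dt\le C\ell^{1+\eps}r^{2+(1+\eps)(\kappa-2)}\le C\ell^2r^{(1+\eps)\kappa-2\eps}. \label{B}
\end{equation}

Let $c_0=\min\{1,\delta_0/\rho_*\}$. At each time we apply \eqref{WALL}, with $g=\nabla h$ and with the thickness
\[
\delta(t)=\min\Big\{c_0\rho,\ \big(\lambda/b(t)\big)^{1+\eps}\Big\},\qquad\text{where }\lambda=\frac{r^{\kappa/3}}{\rho}.
\]
If $b(t)=0$, we take $\delta=c_0\rho$. In every case $\delta\le\delta_0$, $\Sigma^\delta\subset S(z,2\rho)$ and $\delta^\gamma b\le\lambda$.

When $\delta=c_0\rho$ we use the first entry of the minimum in \eqref{WALL}, which is then at most $C\rho^{-1}\sqrt M$. Otherwise we use the second entry. The result is
\begin{multline*}
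\int_\Sigma|\pp_nu|\,|\nabla h|\,dS\le C\lambda\int_\Om\frac{|\nabla^2u|}{d_\Gamma^\gamma}\,dx+\frac{CKM}{\rho^2}\\
+\frac{CK\sqrt M}{\rho}\Big(\frac b\lambda\Big)^{(1+\eps)/2}\|\nabla u\|_{L^2(S(z,2\rho))} .
\end{multline*}

We integrate the three terms over $J\subset I(t_0,\rho)$. By \eqref{HESS} and $\rho\ge r$, the first gives at most
\[
C\lambda\rho^{1-\eps}M\le Cr^{\kappa/3-\eps}M .
\]
Since $\rho\ge Kr$, the second gives at most
\[
CKMr^2\rho^{-2}\le CM/K\le Cr^{\kappa/6}M .
\]
By the Cauchy--Schwarz inequality, \eqref{M} and \eqref{B}, the third gives at most
\[
CKM\rho^{-1/2}\lambda^{-(1+\eps)/2}\,\ell\,r^{(1+\eps)\kappa/2-\eps}
=C\ell KM\rho^{\eps/2}r^{(1+\eps)\kappa/3-\eps}\le C\ell\,r^{\kappa/6-\eps}M .
\]
Recall that $\kappa/6-\eps=\kappa/8$. Summing over the nonempty sets $\Sigma_j$, we arrive at
\begin{equation}
\mathcal B\le C\ell^2r^{\kappa/8}M . \label{BDRY}
\end{equation}
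The claim \eqref{FLUX} follows from \eqref{PRESS}, \eqref{INT} and \eqref{BDRY}.

\subsection{Energy estimates in slabs}

Let $G(y,\tau)=\tau^{-1/2}e^{-y^2/(4\tau)}$. For $z\in\R$, $\rho>0$ and $0<t_0\le T'$, put
\[
\Phi(x_3,t)=G(x_3-z,\rho^2+t_0-t),\qquad \varrho=\big((x_3-z)^2+\rho^2+t_0-t\big)^{1/2}.
\]
For $t\le t_0$ we have $(\pp_t+\Delta)\Phi=0$, $\Phi\le C/\varrho$ and $|\pp_3\Phi|\le C/\varrho^2$. We multiply \eqref{EQ-1} by $2\Phi u$ and integrate. The boundary terms vanish by \eqref{EQ-2}, and we obtain
\begin{multline}
\int_\Om|u(t_0)|^2\Phi(t_0)\,dx+2\int_0^{t_0}\!\!\int_\Om|\nabla u|^2\Phi\,dx\,dt\\
=\int_\Om|u(0)|^2\Phi(0)\,dx+\int_0^{t_0}\!\!\int_\Om(|u|^2+2p)\,u_3\,\pp_3\Phi\,dx\,dt . \label{WE}
\end{multline}
The first term on the right is at most $C\|u(0)\|_\infty^2$, because $\int_\R G(y,\tau)\,dy=2\sqrt\pi$.

Choose $\psi\in C_0^\infty((\frac14,1))$ with $\sum_{k\in\mathbb Z}\psi(2^k\sigma)=1$ for all $\sigma>0$. Write $\Phi=\sum_k\phi_k$, where $\phi_k=\psi(2^k\varrho)\Phi$. This sum is finite on $\Om\times[0,t_0]$. The function $\phi_k$ vanishes unless $|x_3-z|<2^{-k}$ and $t_0-t<4^{-k}$, and it satisfies
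\[
|\phi_k|\le C2^k,\qquad |\pp_3\phi_k|\le C4^k .
\]

Let $k_0\ge0$. For $k\ge k_0$ we apply \eqref{FLUX}, with $r=2^{-k}$, to a fixed multiple of $\phi_k$. The terms with $k<k_0$ contribute at most
\[
C4^{k_0}\int_0^T\!\!\int_\Om(|u|^2+|p|)\,|u|\,dx\,dt\le C4^{k_0},
\]
by \eqref{GLOB}. Hence the right-hand side of \eqref{WE} is at most
\begin{equation}
C4^{k_0}+C2^{-k_0\kappa/10}M . \label{RHS}
\end{equation}

On the other hand, $\Phi\ge1/(2\rho)$ when $|x_3-z|<\rho$ and $t_0-\rho^2\le t\le t_0$. Taking the supremum in \eqref{WE} over $z$, $\rho$ and $t_0$, we find
\[
M\le C4^{k_0}+C2^{-k_0\kappa/10}M .
\]
We fix $k_0$ so large that the last coefficient is at most $1/2$. Since $M$ is finite, it follows that $M\le C$, uniformly in $T'$. Therefore
\begin{equation}
\int_{S(z,\rho)}|u(t)|^2\,dx+\int_{I(T,\rho)}\int_{S(z,\rho)}|\nabla u|^2\,dx\,dt'\le C\rho \label{TYPE}
\end{equation}
for all $z\in\R$, $\rho>0$ and $t<T$.

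The quantity \eqref{RHS} is now bounded as well. Letting $t_0\uparrow T$ and $\rho\to0$ in \eqref{WE}, and using Fatou's lemma, we get
\begin{equation}
\int_0^T\!\!\int_\Om|\nabla u|^2\,G(x_3-z,T-t)\,dx\,dt\le C\qquad\text{for every }z\in\R. \label{DISS}
\end{equation}

\subsection{$\|u\|_\infty$ estimates}

By \eqref{GLOB} and the smoothness of $u$ for $t<T$, the pair $(u,p)$ is a suitable weak solution in $\Om\times(0,T)$. Fix $x_0\in\overline\Om$ and let $z$ be its third coordinate. For small $r$, write
\[
\Om_r=\Om\cap B(x_0,r),\qquad Q_r=\Om_r\times(T-r^2,T).
\]
We shall verify \eqref{CKN}. From \eqref{TYPE} and \eqref{SI} we have, for every $R>0$,
\begin{equation}
\|u\|^2_{L^{10/3}(S(z,R)\times I(T,R))}+\|F\|_{L^{3/2}(I(T,R);L^{9/8}(S(z,R)))}\le CR . \label{SC}
\end{equation}
For the second term we bounded $\nabla u$ in $L^2_tL^2_x$ and $u$ in $L^6_tL^{18/7}_x$.

\medskip
\emph{The velocity.} Let $0<\eta<1$. On $S(z,r)\times(T-r^2,T-\eta r^2)$, the weight in \eqref{DISS} is at least $r^{-1}e^{-1/(4\eta)}$. Since the integral in \eqref{DISS} converges,
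\[
\omega(r):=\frac1r\int_{T-r^2}^{T-\eta r^2}\int_{S(z,r)}|\nabla u|^2\,dx\,dt\longrightarrow0\qquad\text{as }r\to0 .
\]
H\"older's inequality and the two-dimensional Ladyzhenskaya inequality on horizontal planes give
\[
\int_{\Om_r}|u|^2\,dx\le Cr\|u\|_{L^2(S(z,r))}\|\nabla u\|_{L^2(S(z,r))} .
\]
We use this for $t<T-\eta r^2$, and \eqref{TYPE} for the remaining times. It follows that
\[
r^{-3}\int_{Q_r}|u|^2\le C\sqrt{\omega(r)}+C\eta .
\]
As $\eta$ is arbitrary, the left-hand side tends to zero. Interpolating with \eqref{SC}, we obtain
\begin{equation}
\|u\|_{L^2(Q_r)}=o(r^{3/2}),\qquad \|u\|_{L^3(Q_r)}\le\|u\|_{L^2(Q_r)}^{1/6}\|u\|_{L^{10/3}(Q_r)}^{5/6}=o(r^{2/3}). \label{SMALL}
\end{equation}

\medskip
\emph{The pressure.} The function $w(x)=(1+|x-x_0|/r)^{-2}$ is an $A_1$ weight with an absolute constant. Let $R\ge r$. We split $\Om$ into $B(x_0,R)$ and the dyadic shells around it, and apply \eqref{SC} on each piece:
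\[
\|F\|_{L^{3/2}(I(T,R);L^{9/8}_w)}\le CR+C\sum_{k\ge1}\Big(\frac r{2^kR}\Big)^{16/9}2^kR\le CR .
\]
Lemma \ref{L-STOKES}, with $l=9/8$ and $m=3/2$, gives
\[
\|\nabla p\|_{L^{3/2}(T-r^2,T;L^{9/8}(\Om_r))}\le Cr^{4/3}+C\sum_{j\ge1}2^{-4j/3}\,2^jr\le Cr .
\]
For small $r$, the set $\Om_r$ is either a ball or a uniformly Lipschitz perturbation of a half-ball. Let $p_r(t)$ be the mean of $p(t)$ over $\Om_r$. By the Sobolev--Poincar\'e inequality,
\begin{equation}
\|p-p_r\|_{L^{3/2}(Q_r)}\le Cr^{4/3}. \label{P}
\end{equation}

\medskip
\emph{Conclusion.} We use the local energy equality with a standard cut-off function that equals $1$ on $Q_{r/2}$. By \eqref{SMALL} and \eqref{P},
\[
\int_{Q_{r/2}}|\nabla u|^2\le\frac C{r^2}\|u\|^2_{L^2(Q_r)}+\frac Cr\|u\|^3_{L^3(Q_r)}+\frac Cr\|p-p_r\|_{L^{3/2}(Q_r)}\|u\|_{L^3(Q_r)}=o(r).
\]
This is \eqref{CKN}. Hence $u$ is bounded near $(x_0,T)$ for every $x_0\in\overline\Om$. By compactness, $u$ is bounded in $\Om\times(0,T)$. Testing \eqref{EQ-1} with $\mathcal Au$ gives
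\[
\frac d{dt}\|\nabla u\|_2^2\le\|u\|_\infty^2\|\nabla u\|_2^2 .
\]
So $\|\nabla u(t)\|_2$ stays bounded as $t\uparrow T$, which contradicts the maximality of the interval of existence. Theorem \ref{T-MAIN} is proved. \qed

\end{document}
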